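\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Backward dynamics of weakly elliptic maps]{Backward dynamics of weakly elliptic maps in Gromov hyperbolic metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

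\begin{abstract}
Arosio, Fiacchi, Guerini and Karlsson proved a backward Denjoy--Wolff theorem for the non-expanding self-maps of a proper geodesic Gromov hyperbolic space which are not weakly elliptic, and asked whether it can fail for weakly elliptic maps. We show that it can: in real hyperbolic space, the limit sets of escaping backward orbits with bounded step are exactly the non-empty connected sets which bound a domain of the sphere at infinity. We then prove convergence under a growth condition on the \textit{attraction time} of the map, with a sharp doubly exponential threshold. As a consequence, the backward Denjoy--Wolff theorem holds for \emph{all} holomorphic self-maps of a bounded domain of $\C^q$ which is strongly pseudoconvex, convex of finite type, or pseudoconvex of finite type with $q=2$. An example in $\B^2$ shows that, unlike in the disc, the limit may be an indifferent fixed point of an elliptic map.
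\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Denjoy--Wolff theorem, the forward orbits of a fixed point free holomorphic self-map $f$ of the disc $\D\subset\C$ tend to a single boundary point. Karlsson \cite{Kar} showed that the same holds for every non-expanding self-map with unbounded orbits of a proper Gromov hyperbolic space.

The backward theory concerns \textit{backward orbits}, the sequences $(x_n)$ with $f(x_{n+1})=x_n$. One assumes that the \textit{step} $\sup_n d(x_n,x_{n+1})$ is finite and that the orbit is \textit{escaping}, that is, it eventually leaves every compact set. In the disc, Bracci \cite{Br} and Poggi-Corradini \cite{PC} proved that such an orbit converges to a boundary regular fixed point (BRFP), which is either repelling or the Denjoy--Wolff point of a parabolic map. Hyperbolic and strongly elliptic maps were then treated by Ostapyuk \cite{Os} in the ball $\B^q$ and by Abate--Raissy \cite{AbRa} in strongly convex domains.

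The most general result is due to Arosio, Fiacchi, Guerini and Karlsson. A non-expanding map is \textit{elliptic} if its forward orbits are bounded. In this case they accumulate on the \textit{limit retract} $\omega_f$, and $f$ is \textit{strongly} or \textit{weakly elliptic} according to whether $\omega_f$ is compact or not. The backward step rate $b(x_n)$ and the stable dilation $\Lambda_\eta$ are recalled in Section \ref{prelim}.

\begin{theorem}[{\cite[Theorem 1.6]{AFGK}}]\label{known}
Let $f$ be a non-expanding self-map of a proper geodesic Gromov hyperbolic space $X$, and suppose that $f$ is not weakly elliptic. Then every escaping backward orbit $(x_n)$ with bounded step converges to a BRFP $\eta\in\partial_GX$, and one of the following holds:
\begin{itemize}
\item[i)] $b(x_n)=\log\Lambda_\eta>0$, and $(x_n)$ is a discrete quasi-geodesic which tends to $\eta$ in a geodesic region;
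\item[ii)] $b(x_n)=0$, $f$ is parabolic with Denjoy--Wolff point $\eta$, and $(x_n)$ avoids a horosphere associated with $\eta$.
\end{itemize}
\end{theorem}

In \cite[Question 6.6]{AFGK} they ask whether a weakly elliptic map can have an escaping backward orbit with bounded step which does not converge. For weakly elliptic holomorphic maps of strongly convex domains, the closest result is due to Abate--Bracci \cite[Proposition 3.4]{AbBr}, who consider the orbits staying at positive Euclidean distance from $\omega_f$.\footnote{The unrestricted convergence statement quoted in \cite[Lemma 3.2]{AbBr} comes from \cite{AbRa} and predates the corrigendum to that paper. See the introduction of \cite{AFGK} for what remained established.}

In this paper we deal with the weakly elliptic case. Our first result answers the question in the affirmative, and determines all possible limit sets in the real hyperbolic space $\H^N$.

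\begin{theorem}\label{limitsets}
Let $N\geq 2$ and let $K$ be a non-empty subset of the sphere $\partial_G\H^N$. The following are equivalent:
\begin{enumerate}
\item $K$ is the limit set of an escaping backward orbit with bounded step of a non-expanding self-map of $\H^N$;
\item $K$ is connected and is the boundary of a connected open subset of $\partial_G\H^N$.
\end{enumerate}
\end{theorem}

Thus convergence always holds in $\H^2$, whereas in $\H^3$ any Jordan curve is a limit set. To recover convergence we measure how fast $\omega_f$ attracts. Fix $p\in\omega_f$, denote closed balls by $B(p,R)$, and define the \textit{attraction time} of an elliptic map $f$ as
$$T_f(R):=\min\big\{n\geq 1\colon d(f^n(y),\omega_f)\leq \tfrac12\ \text{ for all } y\in B(p,R)\text{ with } d(y,\omega_f)\leq 1\big\}.$$
The next result extends Theorem \ref{known}, since $T_f$ is bounded when $f$ is strongly elliptic. Visual exponents are defined in Definition \ref{defvisual}. Every small $\eps>0$ is one, and in $\H^N$ one can take $\eps=1$.

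\begin{theorem}\label{main}
Let $f$ be a non-expanding self-map of a proper geodesic Gromov hyperbolic space $X$. If $f$ is elliptic, assume that for some visual exponent $\eps$ of $X$
\begin{equation}\label{integral}
\int_0^{+\infty}e^{-\eps R}\log T_f(R)\,dR<+\infty.
\end{equation}
Then every escaping backward orbit $(x_n)$ with bounded step converges to a BRFP $\eta\in\partial_GX$. Either {\rm i)} or {\rm ii)} of Theorem \ref{known} holds, or else
\begin{itemize}
\item[iii)] $b(x_n)=0$, $f$ is weakly elliptic, $\eta$ is an indifferent BRFP in the closure of $\omega_f$, $d(x_n,\omega_f)\to+\infty$, and $(x_n)$ avoids a horosphere associated with $\eta$.
\end{itemize}
\end{theorem}

In $\H^3$ we thus obtain convergence if $\log T_f(R)=O(e^R/R^{1+c})$ for some $c>0$. This is false for $c=0$.

\begin{theorem}\label{sharp}
There exists a weakly elliptic non-expanding map $f\colon\H^3\to\H^3$ such that $\omega_f$ is a hyperbolic plane, $\log T_f(R)=O(e^R/R)$, and a backward orbit with bounded step has the whole circle at infinity of $\omega_f$ as its limit set.
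\end{theorem}

The map of Theorem \ref{sharp} is extremely close to the identity on a large part of a neighborhood of $\omega_f$, and quantitative unique continuation forbids this for holomorphic maps. So, in contrast with Theorem \ref{known}, the complex structure matters here. Denote by $k_X$ the Kobayashi distance of a complex manifold $X$, and by $\delta_\Omega$ the Euclidean distance from the boundary of a domain $\Omega$.

\begin{theorem}\label{holo}
Let $X$ be a connected complex manifold of dimension $q$ such that $(X,k_X)$ is a complete Gromov hyperbolic metric space. Assume one of the following:
\begin{itemize}
\item[a)] there exists $\theta\in(0,1]$ such that every $x\in X$ is the image of $0$ under a holomorphic map $\phi_x\colon\B^q\to X$ with $k_X(\phi_x(z),\phi_x(z'))\geq\theta|z-z'|$ for all $z,z'\in\B^q$;
\item[b)] $X=\Omega\subset\C^q$ is a bounded domain with Lipschitz boundary, and for some $p\in\Omega$
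$$\log\log\frac1{\delta_\Omega(z)}=o(k_\Omega(p,z))\quad\text{as } z\to\partial\Omega.$$
\end{itemize}
Then the conclusion of Theorem \ref{main} holds for every holomorphic map $f\colon X\to X$.
\end{theorem}

\begin{corollary}\label{domains}
Let $\Omega\subset\C^q$ be a bounded domain which is strongly pseudoconvex, or convex and Gromov hyperbolic (for instance smooth and of finite type), or smooth pseudoconvex of finite type with $q=2$. For every holomorphic self-map of $\Omega$, every escaping backward orbit with bounded step converges to a BRFP in $\partial\Omega$.
\end{corollary}

Alternative iii) has no counterpart in the disc, but it occurs for a holomorphic self-map of $\B^2$ (Example \ref{ball}).

Theorem \ref{main} is proved in Section \ref{secDW}. We cut the orbit into blocks on which the distance from $\omega_f$ is almost constant. On each block the motion seen from $p$ can be estimated in two ways, through the projection of the orbit to $\omega_f$ and through the duration of the block, and the better of the two estimates is summable. In Section \ref{secholo} we bound $T_f$ for holomorphic maps by the classical method of chains of three-circle inequalities. Theorems \ref{limitsets} and \ref{sharp} are proved in Section \ref{secH}, where we construct the orbit first and obtain the map from the Kirszbraun--Valentine theorem. Locally these orbits resemble the tangential backward orbits found by Poggi-Corradini \cite{PC} for parabolic maps.

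\section{Preliminaries}\label{prelim}

The numbering of results of \cite{AFGK} refers to the arXiv version. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Gromov hyperbolicity}
Let $(X,d)$ be a proper geodesic space whose triangles are $\delta$-slim, with Gromov compactification $\overline X^G=X\sqcup\partial_GX$ (see \cite[Chapter III.H]{BH}). Write $(x,y)_p:=\frac12(d(x,p)+d(y,p)-d(x,y))$, and note that
\begin{equation}\label{trivial}
(x,y)_p\geq d(p,x)-d(x,y).
\end{equation}

\begin{definition}\label{defvisual}
A number $\eps>0$ is a \textit{visual exponent} of $X$ if there is a symmetric function $\rho\colon X\times X\to(0,+\infty)$ which satisfies the triangle inequality and
$$C^{-1}e^{-\eps(x,y)_p}\leq\rho(x,y)\leq Ce^{-\eps(x,y)_p},\quad\forall\,x,y\in X.$$
\end{definition}

This does not depend on $p$, and every small enough $\eps$ is a visual exponent \cite[Proposition 5.16]{Vai}. In the ball model of $\H^N$, the function $\rho(x,y)=|x-y|+2-|x|-|y|$ works with $\eps=1$. For $\eta\in\partial_GX$ the limit $\rho(x,\eta):=\lim_{z\to\eta}\rho(x,z)$ exists, and $x_n\to\eta$ if and only if $\rho(x_n,\eta)\to0$.

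The following property of projections is standard.

\begin{lemma}\label{proj}
Let $M\subset X$ be a closed set, any two points of which are joined by a geodesic in $M$. If $q_x\in M$ is a nearest point to $x\in X$, then
$$d(x,q)\geq d(x,q_x)+d(q_x,q)-4\delta,\quad\forall\,q\in M.$$
In particular $(x,q_x)_p\geq d(p,q_x)-2\delta$ for $p\in M$.
\end{lemma}
\begin{proof}
Take a triangle with vertices $x,q_x,q$ whose side $[q_x,q]$ lies in $M$. Some point $w$ of this side is $\delta$-close to both other sides. Hence $d(x,w)+d(w,q)\leq d(x,q)+2\delta$ and $d(x,w)+d(w,q_x)\leq d(x,q_x)+2\delta$. Add these inequalities and use $d(x,w)\geq d(x,q_x)$.
\end{proof}

\subsection{Boundary fixed points and backward orbits}
Let $f\colon X\to X$ be non-expanding. A \textit{geodesic region} with vertex $\eta\in\partial_GX$ is a bounded neighborhood of a geodesic ray ending at $\eta$. The point $\eta$ is a \textit{BRFP} if
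$$\log\lambda_{\eta,p}(f):=\liminf_{x\to\eta}\big(d(x,p)-d(f(x),p)\big)<+\infty$$
and $f(x)\to\eta$ as $x\to\eta$ in any geodesic region. Its \textit{stable dilation} is $\Lambda_\eta:=\lim_n\lambda_{\eta,p}(f^n)^{1/n}$. It is \textit{indifferent} if $\Lambda_\eta=1$ and \textit{repelling} if $\Lambda_\eta>1$. A non-elliptic map is \textit{parabolic} if its Denjoy--Wolff point is indifferent. A \textit{horosphere} associated with $\eta$ is a sublevel set of a locally uniform limit of functions $d(\cdot,z_n)-d(p,z_n)$ with $z_n\to\eta$. The \textit{backward step rate} of a backward orbit with bounded step is
$$b(x_n):=\lim_{m\to+\infty}\frac1m\lim_{n\to+\infty}d(x_n,x_{n+m}).$$

\begin{proposition}[{\cite[Propositions 4.16, 5.3 and 6.3]{AFGK}}]\label{facts}
Let $(x_n)$ be an escaping backward orbit with bounded step.
\begin{itemize}
\item[i)] Every limit point $\eta$ of $(x_n)$ is a BRFP, and $0\leq\log\Lambda_\eta\leq b(x_n)$.
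\item[ii)] If $f$ is elliptic, a BRFP is indifferent if and only if it lies in $\overline{\omega_f}^G$.
\item[iii)] If $b(x_n)>0$, then $(x_n)$ converges as in {\rm i)} of Theorem \ref{known}. If $b(x_n)=0$ and $x_n\to\eta$, then $(x_n)$ avoids a horosphere associated with $\eta$.
\end{itemize}
\end{proposition}

\subsection{Elliptic maps}
Let $f$ be elliptic. By \cite[Theorem 2.23]{AFGK}, which adapts a theorem of Abate \cite{Ab}, a subsequence $(f^{n_j})$ of iterates converges locally uniformly to a non-expanding retraction $r$ of $X$ onto $\omega_f$, and $f$ restricts to a surjective isometry of $\omega_f$. From now on we write
$$M:=\omega_f,\qquad g:=f|_M,\qquad D:=\sup_{j\in\Z}d(p,g^j(p))<+\infty,$$
where $p\in M$ is the base point. The map $r$ commutes with $f$. It sends a geodesic with endpoints in $M$ to a geodesic of $M$, so Lemma \ref{proj} applies to $M$. Since $d(f^n(y),M)$ is non-increasing in $n$ and tends to $0$ locally uniformly, $T_f$ is finite and non-decreasing.

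\section{Backward Denjoy--Wolff theorem for elliptic maps}\label{secDW}

In this section $f$ is elliptic and $(x_n)$ is an escaping backward orbit with step $\sigma<+\infty$. Let $q_n\in M$ be a nearest point to $x_n$, and set
$$t_n:=d(x_n,M),\qquad a_n:=d(p,q_n).$$

\begin{lemma}\label{feet}
The sequence $(t_n)$ is non-decreasing and tends to $+\infty$. For $n\leq m$,
$$d(q_n,g^{m-n}(q_m))\leq t_m-t_n+4\delta,\qquad |a_m-a_n|\leq t_m-t_n+4\delta+D.$$
\end{lemma}
\begin{proof}
Applying $f^{m-n}$ to $x_m$ and $q_m$ we get $d(x_n,g^{m-n}(q_m))\leq t_m$. Hence $t_n\leq t_m$, and Lemma \ref{proj} gives the first inequality. The second follows because the powers of $g$ change the distance from $p$ by at most $D$. If $(t_n)$ were bounded, then $(a_n)$, and hence $(x_n)$, would be bounded too.
\end{proof}

For integers $k\geq2$ define the \textit{blocks}
$$I_k:=\{n\colon k/2\leq t_n<(k+1)/2\}.$$
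They are consecutive finite intervals which cover all large integers. We disregard the empty ones, and set $R_k:=a_{\max I_k}+1$.

\begin{lemma}\label{duration}
The block $I_k$ has at most $T_f(R_k)$ elements.
\end{lemma}
\begin{proof}
Let $n=\min I_k$ and $m=\max I_k$. Let $y$ be the point at distance $1$ from $q_m$ on a geodesic from $q_m$ to $x_m$. Then $y\in B(p,R_k)$ and $d(y,M)\leq1$. If $m-n\geq T_f(R_k)$, we obtain
$$t_n\leq d(f^{m-n}(x_m),f^{m-n}(y))+d(f^{m-n}(y),M)\leq(t_m-1)+\tfrac12,$$
contradicting $t_m-t_n<\frac12$.
\end{proof}

Lemma \ref{feet} controls the points $q_n$ only up to powers of $g$. To deal with this we replace the visual distance from a limit point by a function which is invariant on $M$ up to a small error. It is obtained from McShane's extension formula.

\begin{lemma}\label{gauge}
Let $\eta\in\overline M^G$ be a BRFP. There exist $L\geq1$, a $g$-invariant function $\psi\colon M\to\R$ and a function $\Psi\colon X\to\R$ such that for all $x,y\in X$ and $q,q'\in M$:
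\begin{itemize}
\item[i)] $|\psi(q)-\psi(q')|\leq L\rho(q,q')$ and $|\Psi(x)-\Psi(y)|\leq L\rho(x,y)$;
\item[ii)] $|\Psi(x)-\psi(q)|\leq L\rho(x,q)$;
\item[iii)] $L^{-1}\rho(x,\eta)\leq\Psi(x)\leq L\rho(x,\eta)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(g^j(q),g^j(q'))_p=(q,q')_{g^{-j}(p)}\geq(q,q')_p-D$. Hence there is $L\geq 1$ with
\begin{equation}\label{bilip}
L^{-1}\rho(q,q')\leq\rho(g^j(q),g^j(q'))\leq L\rho(q,q'),\quad\forall\,j\in\Z.
\end{equation}
By the Arzel\`a--Ascoli theorem $M$ contains a geodesic ray $\gamma$ ending at $\eta$. Since $\eta$ is a BRFP, the ray $g\circ\gamma$ ends at $\eta$, so it is asymptotic to $\gamma$. It follows that $g^j\circ\gamma$ ends at $\eta$ for all $j\in\Z$. Set
$$\psi(q):=\inf_{j\in\Z}\rho(g^j(q),\eta),\qquad\Psi(x):=\inf_{q\in M}\big(\psi(q)+L\rho(x,q)\big).$$
Then $\psi$ is $g$-invariant, and i) follows from \eqref{bilip} and the triangle inequality. The upper bound for $\Psi$ in ii) is clear. For the lower bound, observe that for all $q'\in M$
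$$\psi(q')+L\rho(x,q')\geq\psi(q)-L\rho(q,q')+L\rho(x,q')\geq\psi(q)-L\rho(x,q).$$
Letting $q'=\gamma(t)\to\eta$ in \eqref{bilip} we get $L^{-1}\rho(q,\eta)\leq\psi(q)\leq\rho(q,\eta)$. The first inequality in iii) now follows from the triangle inequality, and the second from taking $q=\gamma(t)\to\eta$ in the definition of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known} and Proposition \ref{facts} iii) we may assume that $f$ is weakly elliptic and $b(x_n)=0$. Let $\eta$ be a limit point of $(x_n)$. By Proposition \ref{facts} it is an indifferent BRFP in $\overline M^G$. Once we show that $x_n\to\eta$, the other claims in iii) follow from Lemma \ref{feet} and Proposition \ref{facts} iii).

Let $\psi,\Psi$ be given by Lemma \ref{gauge}. Since $\Psi(x_n)$ tends to $0$ along a subsequence, it is enough to prove that $\Psi(x_n)$ converges. Let $o_k$ be the oscillation of $\Psi(x_n)$ on $I_k^+:=I_k\cup\{\max I_k+1\}$. The added integer is the first element of the next non-empty block, so it suffices to show that $\sum_ko_k<+\infty$.

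Let $n\leq m$ be in $I_k^+$. Then $t_m-t_n\leq\sigma+\frac12$. By Lemma \ref{feet} we have $a_n,a_m\geq R_k-C$ and $d(q_n,g^{m-n}(q_m))\leq C$, with $C$ independent of $k$. Since $\psi$ is $g$-invariant,
$$|\Psi(x_n)-\Psi(x_m)|\leq L\big(\rho(x_n,q_n)+\rho(q_n,g^{m-n}(q_m))+\rho(q_m,x_m)\big).$$
By Lemma \ref{proj} and \eqref{trivial}, the three corresponding Gromov products are at least $R_k-C$. Hence
\begin{equation}\label{first}
o_k\leq Ce^{-\eps R_k}.
\end{equation}
On the other hand, for $n\in I_k$ inequality \eqref{trivial} gives $(x_n,x_{n+1})_p\geq t_n-\sigma\geq k/2-\sigma$. Summing over the block and using Lemma \ref{duration},
\begin{equation}\label{second}
o_k\leq C\,T_f(R_k)\,e^{-\eps k/2}.
\end{equation}

Let $J$ be the set of those $k$ with $\log T_f(R_k)>\eps k/4$. For $k\notin J$, \eqref{second} gives $o_k\leq Ce^{-\eps k/4}$, which is summable. If $k\in J$ and $R_k\leq R$, then $k<\frac4\eps\log T_f(R)$. Therefore
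$$\sum_{k\in J}e^{-\eps R_k}=\eps\int_0^{+\infty}e^{-\eps R}\,\#\{k\in J\colon R_k\leq R\}\,dR\leq4\int_0^{+\infty}e^{-\eps R}\log T_f(R)\,dR<+\infty,$$
and we conclude by \eqref{first}.
\end{proof}

\section{Attraction time of holomorphic maps}\label{secholo}

Let $X$ be a complete Kobayashi hyperbolic manifold, with the normalization $k_\D(0,t)=\operatorname{artanh}t$. Then $(X,k_X)$ is proper and geodesic, and in charts $k_X$ is locally bi-Lipschitz equivalent to the Euclidean distance \cite{Roy}. Let $f\colon X\to X$ be holomorphic and elliptic, so that $r$ is holomorphic too. Set
$$e_n(R):=\max_{y\in B(p,R)}k_X(f^n(y),f^n(r(y))).$$
Notice that $e_n(R)\leq\frac12$ implies $T_f(R)\leq n$. We first show that $e_n(1)$ decays exponentially, and then propagate this estimate.

\begin{lemma}\label{exp}
There exists an integer $\ell\geq1$ such that $e_n(1)\leq4\cdot2^{-n/\ell}$ for all $n$.
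\end{lemma}
\begin{proof}
Let $u(x):=k_X(x,r(x))$, so that $u(f^n(x))=k_X(f^n(x),f^n(r(x)))$ and $u\circ f\leq u$. Let $K$ be the closure of $\bigcup_{j\in\Z}g^j(M\cap B(p,1))$. The set $V:=\{x\colon r(x)\in K,\ u(x)\leq2\}$ is compact, contains $B(p,1)$, and satisfies $f(V)\subset V$. It is thus enough to find $\ell$ with $u\circ f^\ell\leq u/2$ on $V$.

If there is no such $\ell$, choose $y_j\in V$ with $u(f^{n_j}(y_j))>u(y_j)/2$, where $f^{n_j}\to r$. In particular $u(y_j)>0$. Since $u\circ f^{n_j}\to u\circ r=0$ uniformly on $V$, we have $u(y_j)\to0$. So we may assume that $y_j$ and $r(y_j)$ tend to a point $y\in M$. In a chart around $y$, the maps $H_j:=f^{n_j}-f^{n_j}\circ r$ tend to $0$ uniformly near $y$, and hence so do their differentials. As $H_j(r(y_j))=0$, we get $|H_j(y_j)|=o(|y_j-r(y_j)|)$. This means that $u(f^{n_j}(y_j))=o(u(y_j))$, a contradiction.
\end{proof}

Hadamard's three-circle theorem, applied on complex lines, gives the following. If $H\colon s_3\B^q\to\C^q$ is holomorphic, $|H|\leq1$, and $0<s_1<s_2<s_3$, then
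\begin{equation}\label{three}
\sup_{s_2\B^q}|H|\leq\Big(\sup_{s_1\B^q}|H|\Big)^\alpha,\qquad\alpha=\frac{\log(s_3/s_2)}{\log(s_3/s_1)}.
\end{equation}

\begin{proposition}\label{timea}
Under assumption {\rm a)} of Theorem \ref{holo} we have $T_f(R)\leq Ce^{CR}$.
\end{proposition}
\begin{proof}
Each $\phi_x$ is a biholomorphism onto an open set, and $k_X(\phi_x(z),\phi_x(z'))\leq2|z-z'|$ on $\frac12\B^q$. For $0<s<1$ the connected set $\{k_X(x,\cdot)<\theta s\}$ misses the boundary of $\phi_x(s\B^q)$, so it is contained in $\phi_x(s\B^q)$.

Fix $s:=\theta/16$ and $\beta:=\theta s/6$, and write $F=f^n$, $G=f^n\circ r$. Suppose that $R\geq1$ and $e_n(R)<\theta/8$. Given $y\in B(p,R+\beta)$, choose $x\in B(p,R-\beta)$ with $k_X(x,y)\leq2\beta$. Then
$$y\in\phi_x(\tfrac s2\B^q),\qquad\phi_x(\tfrac\beta2\B^q)\subset B(p,R).$$
The maps $F\circ\phi_x$ and $G\circ\phi_x$ send $s\B^q$ into $\{k_X(F(x),\cdot)<\theta/4\}\subset\phi_{F(x)}(\frac14\B^q)$. Hence
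$$H:=\phi_{F(x)}^{-1}\circ F\circ\phi_x-\phi_{F(x)}^{-1}\circ G\circ\phi_x$$
is holomorphic and bounded by $1$ on $s\B^q$, and $|H|\leq e_n(R)/\theta$ on $\frac\beta2\B^q$. By \eqref{three},
$$e_n(R+\beta)\leq2\,(e_n(R)/\theta)^\alpha,$$
where $\alpha\in(0,1)$ depends only on $\theta$. So there is $c\in(0,\theta/8)$ such that $e_n(R)\leq c$ implies $e_n(R+\beta)\leq e_n(R)^{\alpha/2}$. By induction, $e_n(1)\leq c^{(2/\alpha)^m}$ implies $e_n(1+m\beta)\leq c<\frac12$. By Lemma \ref{exp} this happens for some $n\leq C(2/\alpha)^m$.
\end{proof}

\begin{proposition}\label{timeb}
Let $X=\Omega$ be a bounded domain with Lipschitz boundary and diameter at most $1$, and let $L(R):=\max_{B(p,R)}\log(1/\delta_\Omega)$. Then $\log T_f(R)\leq C\,L(R+D)$.
\end{proposition}
\begin{proof}
The map $H_n:=f^n-f^n\circ r\colon\Omega\to\C^q$ is bounded by $1$. Let $\mu_n(z)$ be the supremum of $|H_n|$ on the Euclidean ball with center $z$ and radius $\delta_\Omega(z)/8$. Since $|z-z'|\leq k_\Omega(z,z')$, we have $\mu_n(p)\leq e_n(1)$.

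If $|z'-z|\leq\delta_\Omega(z)/4$, the ball defining $\mu_n(z')$ lies in the ball with center $z$ and radius $\delta_\Omega(z)/2$. So \eqref{three} gives $\mu_n(z')\leq\mu_n(z)^{1/3}$. By the interior cone condition, every $y\in\Omega$ is reached from $p$ in at most $C\log(1/\delta_\Omega(y))$ such steps. Hence, by Lemma \ref{exp}, for $n\geq2\ell$ and $y\in B(p,R)$,
$$\log|H_n(y)|\leq e^{-CL(R)}\log(4\cdot2^{-n/\ell}).$$
For some $n\leq e^{CL(R+D)}$ we therefore have $|H_n|\leq\frac14e^{-L(R+D)}$ on $B(p,R)$. The point $w=f^n(r(y))$ lies in $B(p,R+D)$, so $|f^n(y)-w|\leq\delta_\Omega(w)/4$. Thus $e_n(R)\leq\operatorname{artanh}\frac14<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
Let $f$ be elliptic. In case a), $\log T_f(R)=O(R)$. In case b), after rescaling $\Omega$, the assumption gives $L(R)\leq C_ce^{cR}$ for every $c>0$. In both cases \eqref{integral} holds for every $\eps>0$, and Theorem \ref{main} applies.
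\end{proof}

\begin{proof}[Proof of Corollary \ref{domains}]
These domains are complete and Gromov hyperbolic, and their Gromov compactification is the Euclidean closure \cite{BaBo,Zim,BGZ,Fia}. They have Lipschitz boundary, and they satisfy
$$k_\Omega(p,z)\geq C^{-1}\log(1/\delta_\Omega(z))-C.$$
For convex domains this follows by projecting to a half-plane, and for strongly pseudoconvex domains see \cite[Section 2.3]{Ab}. In $\C^2$ it follows by integrating Catlin's estimate \cite[Theorem 1]{Cat}, which bounds the Kobayashi length of a vector $v$ near the boundary from below by $C^{-1}|\partial\varrho(v)|/|\varrho|$, where $\varrho$ is a defining function. So b) holds.
\end{proof}

\begin{remark}
Assumption a) is biholomorphically invariant. It holds whenever the squeezing function is bounded away from zero: if $\iota\colon X\to\B^q$ is an embedding with $\iota(x)=0$ and $\theta\B^q\subset\iota(X)$, take $\phi_x(z)=\iota^{-1}(\theta z)$. By \cite{NA}, Theorem \ref{holo} thus covers all Gromov hyperbolic $\C$-convex domains containing no complex line, bounded or not.
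\end{remark}

We now show that alternative iii) occurs for holomorphic maps.

\begin{example}\label{ball}
Identify $\B^2$ with the Siegel domain $\{(w,z)\in\C^2\colon\varrho:=\Re w-|z|^2>0\}$, and consider the holomorphic differential equation
$$\dot w=-\frac{2z^4}{w^2},\qquad\dot z=-\frac zw.$$
Along a solution $|\dot w|\leq2$, and
$$\dot\varrho=-2\Re\frac{z^4}{w^2}+\frac{2|z|^2\Re w}{|w|^2}\geq\frac{2|z|^2}{|w|^2}\,\varrho\geq0.$$
So solutions stay in a compact subset of the domain for bounded positive times, and the time-one map $f$ is a holomorphic self-map. It fixes every point of $\{z=0\}$. Hence $f$ is weakly elliptic, and the boundary point $\infty$ lies in the closure of $\omega_f$.

The function $w^2-z^4$ is a first integral. Let $z(s)$, $s\geq0$, solve $z'=z/\sqrt{1+z^4}$ with $z(0)=1$, and let $w(s):=\sqrt{1+z(s)^4}$. Then $z(s)\to+\infty$, and $x(s):=(w(s),z(s))$ is a solution run backwards. So $x_n:=x(n)$ is a backward orbit converging to $\infty$. Along this curve $\varrho=1/(w+z^2)$ and $\varrho'=-2z^2\varrho/w^2$, and the squared Kobayashi speed is
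$$\frac{|z'|^2}{\varrho}+\frac{|w'-2\bar zz'|^2}{4\varrho^2}=\frac{z^2(w+z^2)}{w^2}+\frac{z^4}{w^4}\leq2+\frac14.$$
Thus $(x_n)$ has step at most $3/2$. By Proposition \ref{facts} its limit is an indifferent BRFP, and $b(x_n)=0$.
\end{example}

\section{Backward orbits in real hyperbolic space}\label{secH}

We use the model $\H^N=\R^{N-1}\times(0,+\infty)$. If $x_1,x_2$ have last coordinates $y_1,y_2$, then
\begin{equation}\label{cosh}
\cosh d(x_1,x_2)-1=\frac{|x_1-x_2|^2}{2y_1y_2}.
\end{equation}

\begin{theorem}[Kirszbraun--Valentine \cite{Val}]\label{KV}
Every non-expanding map from a subset of $\H^N$ to $\H^N$ extends to a non-expanding self-map of $\H^N$.
\end{theorem}

A sequence of distinct points is therefore a backward orbit as soon as $d(x_n,x_m)\leq d(x_{n+1},x_{m+1})$ for all $n,m$.

\subsection{Lifting curves from the boundary}

\begin{definition}
A smooth curve $\gamma\colon[\tau_0,+\infty)\to\R^{N-1}$ with speed $v:=|\dot\gamma|>0$ is \textit{admissible} if
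\begin{itemize}
\item[(A1)] $|\gamma^{(j)}(\tau)|=o(v(\tau))$ as $\tau\to+\infty$, for every $j\geq2$;
\item[(A2)] there is $L>0$ such that $|\gamma(\tau_2)-\gamma(\tau_1)|\geq5v(\tau_1)$ whenever $\tau_1$ is large and $\tau_2\geq\tau_1+L$.
\end{itemize}
Its \textit{lift} is the curve $x(s):=\Gamma(\log s)$ in $\H^N$, defined for large $s$, where
$$\Gamma:=(\gamma,y),\qquad y(\tau):=e^{-\tau}w(\tau),\qquad w(\tau):=(1+1/\tau)\,v(\tau).$$
\end{definition}

By (A1), all derivatives of positive order of $v$ and $w$ are $o(v)$. Hence $v(\tau+h)\sim v(\tau)$ uniformly for bounded $h$, the function $e^{-\tau}v$ is eventually decreasing, and
\begin{equation}\label{asym}
\frac{\dot y}{y}\to-1,\qquad y^{(j)}=O(e^{-\tau}v)\ \ (j\geq0),\qquad|\dot\Gamma|\sim v,\qquad|\Gamma^{(j)}|=o(v)\ \ (j\geq2).
\end{equation}

\begin{proposition}\label{lift}
Let $\gamma$ be a bounded admissible curve, and set $x_n:=x(n)$. There exists $n_0$ such that $x_{n+1}\mapsto x_n$, $n\geq n_0$, is a well-defined non-expanding map. The sequence $(x_n)$ is escaping, it has bounded step, and its limit set is the limit set of $\gamma$ at $+\infty$.
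\end{proposition}
\begin{proof}
The hyperbolic speed of $x(s)$ is $|\dot\Gamma|/w\to1$, and $y$ eventually decreases strictly to $0$. So the points $x_n$ are eventually distinct, and the last sentence of the statement holds. For $\tau_1<\tau_2$ write $s_i=e^{\tau_i}$ and
$$Q:=\log\frac{|\Gamma(\tau_2)-\Gamma(\tau_1)|^2}{y(\tau_1)y(\tau_2)},\qquad\mathcal D:=\partial_{s_1}+\partial_{s_2}=e^{-\tau_1}\partial_{\tau_1}+e^{-\tau_2}\partial_{\tau_2}.$$
By \eqref{cosh} it is enough to show that $\mathcal DQ\geq0$ when $\tau_1$ is large.

Suppose first that $\tau_2\geq\tau_1+L$. Since $\dot y(\tau_2)<0$, by \eqref{asym} and (A2) we have
$$e^{\tau_1}\mathcal DQ\geq-\frac{\dot y(\tau_1)}{y(\tau_1)}-2\,\frac{|\dot\Gamma(\tau_1)|+e^{\tau_1-\tau_2}|\dot\Gamma(\tau_2)|}{|\Gamma(\tau_2)-\Gamma(\tau_1)|}\geq1-\frac45-o(1)>0.$$

Otherwise write $\tau_1=\mu-h$ and $\tau_2=\mu+h$, with $0<h\leq L$. Then $e^\mu\mathcal D=\cosh h\,\partial_\mu-\sinh h\,\partial_h$, and
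$$Q=2\log(s_2-s_1)+2\log\frac h{\sinh h}+W(\mu,h),\qquad W:=\log\frac{\big|\frac12\int_{-1}^1\dot\Gamma(\mu+th)\,dt\big|^2}{w(\mu-h)\,w(\mu+h)}.$$
The first term is annihilated by $\mathcal D$. Applying $e^\mu\mathcal D$ to the second gives
$$2\Big(\cosh h-\frac{\sinh h}h\Big)\geq\frac23h^2.$$
For large $\mu$ the function $W$ is smooth and even in $h\in[-L,L]$. By \eqref{asym}, each of its partial derivatives tends to $0$ as $\mu\to+\infty$, uniformly in $h$. So $E:=e^\mu\mathcal DW$ is even in $h$, and $\partial_h^2E\to0$ uniformly. It follows that $E(\mu,h)\geq E(\mu,0)-h^2/3$ for large $\mu$. Finally
$$E(\mu,0)=\frac d{d\mu}\Big[\log\Big(1+\frac{\dot y^2}{v^2}\Big)-2\log\Big(1+\frac1\mu\Big)\Big]=\frac2{\mu(\mu+1)}+O(e^{-2\mu})>0.$$
Hence $\mathcal DQ>0$ in this case too.
\end{proof}

\subsection{Limit sets}

\begin{lemma}\label{reparam}
Let $\xi\colon[0,+\infty)\to\R^{N-1}$ be a smooth injective curve with unit speed which is disjoint from its limit set. Then $\xi$ has an admissible reparametrization.
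\end{lemma}
\begin{proof}
By compactness, for every integer $m\geq 0$ there is $\varsigma_m>0$ such that
$$|\xi(u_2)-\xi(u_1)|\geq\min\{(u_2-u_1)/2,\ \varsigma_m\}\quad\text{if } u_1\leq m+1\text{ and }u_2\geq u_1.$$
Let $(\chi_m)_{m\geq0}$ be a smooth partition of unity on $[0,+\infty)$ with $\chi_m$ supported in $[m-1,m+1]$. Set $V:=\sum_mc_m\chi_m$, where $0<c_m\leq\varsigma_m/5$ tends to $0$ so fast that
$$|V^{(i)}(u)|\,|\xi^{(l)}(u)|\to0\quad\text{as }u\to+\infty,\ \text{ for all } i\geq0,\ l\geq1.$$
Taking $l=1$ we see that all $V^{(i)}$ tend to $0$. Let $u(\tau)$ solve $\dot u=V(u)$, $u(0)=0$, and set $\gamma:=\xi\circ u$. Then $u(\tau)\to+\infty$ and $v=V(u)$.

The quotient $\gamma^{(j)}/v$ is a finite sum of terms, each a product of $j-1$ factors $V^{(i)}$ and of one factor $\xi^{(l)}$ with $l\geq1$. This gives (A1). If $\tau_1$ is large and $\tau_2\geq\tau_1+11$, then $u(\tau_2)-u(\tau_1)\geq10v(\tau_1)$. Together with the choice of $c_m$, this gives (A2).
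\end{proof}

\begin{lemma}\label{curve}
Let $N\geq3$, and let $U$ be a connected open subset of $S:=S^{N-1}$ whose boundary $K$ is connected and has more than one point. Then $K$ is the limit set of a smooth injective immersion $[0,+\infty)\to U$.
\end{lemma}
\begin{proof}
Notice that $U$ is a component of $S\setminus K$. If $N=3$, then $U$ is simply connected. Let $\varphi\colon\D\to U$ be a Riemann map, and take the curve $u\mapsto\varphi((1-e^{-u})e^{iu})$, $u\geq1$. Its limit set lies in $K$, and every point of $U$ is within bounded Poincar\'e distance of the curve. By the theorems of Montel and Hurwitz, Poincar\'e balls of a fixed radius have spherical diameter tending to $0$ as their centers approach $K$. So the limit set is $K$.

Let $N\geq4$, and let $K_j$ be the open $1/j$-neighborhood of $K$, which is connected. The open set $A_j:=K_j\cup(S\setminus\overline U)$ is connected, because each component of $S\setminus\overline U$ has its boundary in $K$. We have $A_j\cup U=S$ and $H_1(S)=0$. By the Mayer--Vietoris sequence, $U_j:=A_j\cap U=K_j\cap U$ is connected.

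Since $K=\partial U$, there is a path in $U_j$ which passes within $1/j$ of every point of $K$. We can choose these paths so that each ends where the next begins. Their concatenation is a proper curve in $U$ with limit set $K$. As $\dim U\geq3$, Whitney's theorem \cite[Chapter 2]{Hir} approximates it by a smooth embedding, with error tending to $0$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limitsets}]
If $K$ is a point, (2) holds with the complement of $K$, and (1) holds with a parabolic isometry. Assume that $K$ has more than one point.

$[(1)\Rightarrow(2)]$ By Theorem \ref{known} and Proposition \ref{facts}, the map is weakly elliptic and $K\subset\overline M^G$. Use the ball model with $0\in M$. Since geodesics are unique, $M$ is convex, so it contains the rays from $0$ to the points of $K$. Join consecutive points of the orbit by geodesic segments. The resulting curve has limit set $K$, so $K$ is connected. By Lemma \ref{feet} the curve eventually misses $M$. Hence its radial projection to the sphere eventually stays in one component $U$ of the complement of $K$. This projection also has limit set $K$, and so $K\subset\partial U\subset K$.

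$[(2)\Rightarrow(1)]$ Since $K$ is not a point, $N\geq3$. Take the curve given by Lemma \ref{curve}, and place $\infty$ at a point of $U$ off the curve. We obtain a bounded curve in $\R^{N-1}$, which has infinite length because it does not converge. Parametrize it by arc length, and apply Lemma \ref{reparam}, Proposition \ref{lift} and Theorem \ref{KV}.
\end{proof}

\subsection{Sharpness of the integral condition}

\begin{proof}[Proof of Theorem \ref{sharp}]
In $\H^3=\C\times(0,+\infty)$ let $M:=\{|x|=1\}$, $p:=(0,1)$, and $M_1:=\{d(\cdot,M)\leq1\}$. For a point $x$ with last coordinate $y$,
\begin{equation}\label{plane}
\sinh d(x,M)=\frac{\big||x|^2-1\big|}{2y},\qquad\cosh d(x,p)=\frac{|x|^2+1}{2y}.
\end{equation}

[\textit{The orbit}] For large $\tau$ set
$$\gamma(\tau):=(1+\beta(\tau))e^{i\vartheta(\tau)},\qquad\beta(\tau):=\frac1{\tau\log\tau},\qquad\vartheta(\tau):=\log\log\log\tau.$$
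The limit set of $\gamma$ is the unit circle. We have $\dot\vartheta=\beta/\log\log\tau\to0$, while all derivatives of positive order of $\beta$ and $\dot\vartheta$ are $o(\dot\vartheta)$. Hence $v\sim\dot\vartheta=o(\beta)$, and (A1) holds. If $\tau_1$ is large and $\tau_1+9\leq\tau_2\leq2\tau_1$, then
$$|\gamma(\tau_2)-\gamma(\tau_1)|\geq\tfrac2\pi(\vartheta(\tau_2)-\vartheta(\tau_1))\geq5v(\tau_1).$$
If $\tau_2\geq2\tau_1$, the same distance is at least $\beta(\tau_1)-\beta(\tau_2)\geq\beta(\tau_1)/2\geq5v(\tau_1)$. So $\gamma$ is admissible. Let $(x_n)_{n\geq n_0}$ be given by Proposition \ref{lift}. We enlarge $n_0$ when needed.

Since $y=o(\beta)$, by \eqref{plane} we have $d(\Gamma(\tau),M)\to+\infty$. Moreover, a point $z\in M_1$ with last coordinate $y_z$ satisfies $|z|\leq1+y_z\sinh1$. This implies $|z-(\gamma(\tau),0)|\geq\beta(\tau)/3$, and so $|z-\Gamma(\tau)|\geq\beta(\tau)/4$ for large $\tau$. By \eqref{cosh} and \eqref{asym},
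$$\coth\frac{d(z,\Gamma)}2\cdot\frac d{d\tau}d(z,\Gamma)=\frac d{d\tau}\log\frac{|z-\Gamma|^2}{y}\geq1-o(1),$$
uniformly in $z\in M_1$. So $\frac d{d\tau}d(z,\Gamma)\geq\frac12$ for large $\tau$, and
\begin{equation}\label{slack}
d(z,x_{n+1})\geq d(z,x_n)+\frac1{4n},\quad\forall\,z\in M_1,\ n\geq n_0.
\end{equation}

[\textit{The map}] For $j\geq n_0$ let $c_j:=2\beta(\log j)$ and $Z_j:=\{e^{-c_j}\leq|x|\leq e^{c_j}\}$. This closed convex set contains $M$ and all $x_n$ with $n\geq j$. By \eqref{plane},
\begin{equation}\label{thin}
d(x,M)\leq c_j\cosh R,\quad\forall\,x\in Z_j\cap B(p,R).
\end{equation}
Let $P_j$ be the nearest point projection onto $Z_j$, and let $\eps_j:=1/(4j^2)$. Let $S_j(z)$ be the point of the segment $[z,P_j(z)]$ at distance $\eps_j\,d(z,P_j(z))$ from $z$. Both $P_j$ and $S_j$ are non-expanding, by \cite[Propositions II.2.2 and II.2.4]{BH}, and they fix $Z_j$ pointwise. So they do not increase the distance from $M$ or from any point of $Z_j$. Moreover $S_j$ moves the points of $M_1$ by at most $\eps_j$.

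Hence $S:=\lim_jS_j\circ\dots\circ S_{n_0}$ is a well-defined non-expanding self-map of $M_1$ which fixes $M$ pointwise. By \eqref{slack}, for $z\in M_1$,
$$d(S(z),x_n)\leq d(z,x_n)+\sum_{j>n}\eps_j\leq d(z,x_n)+\frac1{4n}\leq d(z,x_{n+1}).$$
The map which equals $S$ on $M_1$ and sends $x_{n+1}$ to $x_n$ is therefore non-expanding. Let $f$ be an extension given by Theorem \ref{KV}. It is elliptic, and $M\subset\omega_f$.

[\textit{The attraction time}] All the maps $S_j$ and $P_j$ send $M_1\cap B(p,R)$ into itself. For $z$ in this set, \eqref{thin} and the convexity of $d(\cdot,M)$ along geodesics give, for every $j\geq n_0$,
$$d(S(z),M)\leq(1-\eps_j)\,d(z,M)+\eps_jc_j\cosh R.$$
Iterating,
\begin{equation}\label{decay}
d(f^m(z),M)\leq(1-\eps_j)^m+c_j\cosh R.
\end{equation}
In particular the forward orbits starting in $M_1$ approach $M$. If $\omega_f\neq M$, the convex set $\omega_f$ would contain a point of $M_1\setminus M$. This is impossible, since $f|_{\omega_f}$ is an isometry fixing $M$ pointwise. So $\omega_f=M$.

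Finally, we can choose $j$ with $c_j\cosh R\leq\frac14$ and $\log j=O(e^R/R)$. For $m=8j^2$ the right-hand side of \eqref{decay} is at most $e^{-2}+\frac14<\frac12$. Hence $T_f(R)\leq8j^2$, and $\log T_f(R)=O(e^R/R)$.
\end{proof}

Assumptions a) and b) of Theorem \ref{holo} are used only to bound the attraction time. We do not know whether they can be removed.

\begin{question}
Let $X$ be an arbitrary complex manifold such that $(X,k_X)$ is complete and Gromov hyperbolic. Does every escaping backward orbit with bounded step of a holomorphic self-map of $X$ converge in $\overline X^G$?
\end{question}

\end{document}
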